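\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,hyperref}

\title{Sequentially Cohen-Macaulay Polymatroidal Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{star}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
We classify the sequentially Cohen-Macaulay matroidal ideals: they are the squarefree principal Borel ideals. We then show that, for polymatroidal ideals with exponents at most two and for products of monomial primes, the same classification problem contains that of all Cohen-Macaulay simplicial complexes.
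\end{abstract}

\maketitle

\section{Introduction}\label{s.introduction}

Polymatroidal ideals are among the best behaved monomial ideals. They are closed under products \cite{CH}, and they have linear quotients \cite{HT}, so their Betti numbers are the same over every field. The exchange property is strong enough that ring-theoretic conditions often reduce to short lists. For instance, Herzog and Hibi \cite{HH2} proved that the only Cohen-Macaulay polymatroidal ideals are the principal, Veronese, and squarefree Veronese ideals. They asked for a classification of the unmixed ones, a problem taken up in \cite{V} and \cite{KMS}.

Our subject is the other standard weakening of the Cohen-Macaulay property. Which polymatroidal ideals are \emph{sequentially} Cohen-Macaulay? The closest earlier work concerns \emph{matroidal} ideals, that is, squarefree polymatroidal ideals. Jafari, Mafi, and Saremi \cite{JMS} treat special cases, including degree two and small numbers of variables. Hamaali, Mafi, and Saremi \cite{HMS} prove that a matroidal ideal is sequentially Cohen-Macaulay exactly when its Stanley-Reisner complex is shellable. In particular, the property is combinatorial for these ideals, and one might expect the same of all polymatroidal ideals.

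We show that the answer changes completely between exponent one and exponent two. In the squarefree case there is a short list: up to renumbering the variables, the sequentially Cohen-Macaulay matroidal ideals are the squarefree principal Borel ideals. On the other hand, every pure simplicial complex $\Delta$ gives a polymatroidal ideal, with no exponent above two, which is sequentially Cohen-Macaulay if and only if $\Delta$ is Cohen-Macaulay. Thus any list for general polymatroidal ideals would include a list of all Cohen-Macaulay complexes. Both features of the theorem of \cite{HMS} are lost: the property depends on the field, and it does not imply pretty cleanness, the nonsquarefree form of shellability.

Section~\ref{s.preliminaries} collects the criteria that we use. The classification of matroidal ideals is Theorem~\ref{matroidal} in Section~\ref{s.matroidal}, and the construction with exponents at most two is Theorem~\ref{squares} in Section~\ref{s.squares}. In Section~\ref{s.products}, we use a primary decomposition of Francisco, Mermin, and Schweig \cite{FMS} to encode $\Delta$ in a product of monomial primes. Finally, in Section~\ref{s.clean}, we determine when the ideals of Section~\ref{s.squares} are pretty clean, and we deduce that this property is NP-hard to recognize in degree six.

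\section{Preliminary results}\label{s.preliminaries}

Fix a field $k$, and put $S=k[x_1,\dots,x_n]$ and $[n]=\{1,\dots,n\}$. For $A\subseteq[n]$, we write $\p_A=(x_i:i\in A)$, $x_A=\prod_{i\in A}x_i$, and $k[A]=k[x_i:i\in A]$, and we let $\one_A$ be the indicator vector of $A$. For $b\in\mathbb{N}^n$, set $b(A)=\sum_{i\in A}b_i$ and $|b|=b([n])$.

\begin{definition}
A nonzero proper monomial ideal generated in one degree is \emph{polymatroidal} if, whenever $x^u$ and $x^v$ are minimal generators and $u_i>v_i$, there is an index $j$ such that $u_j<v_j$ and $x^ux_j/x_i$ is a minimal generator.
\end{definition}

\begin{definition}
For a monomial ideal $I$, let $I^{[j]}$ be the intersection of the primary components of $I$ of dimension at least $j$, an empty intersection being $S$. We call $I$ \emph{sequentially Cohen-Macaulay} if, for every $j\ge0$, the module $I^{[j+1]}/I^{[j]}$ is zero or Cohen-Macaulay of dimension $j$. A simplicial complex is sequentially Cohen-Macaulay if its Stanley-Reisner ideal is.
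\end{definition}

A \emph{shelling} of a simplicial complex, not necessarily pure, is an ordering of its facets with the following property: each facet $G$ has a subset $R$ such that the subsets of $G$ lying in no earlier facet are exactly those containing $R$ (see \cite{BW1}). Pure shellable complexes are Cohen-Macaulay. The void complex, which has no faces, counts as shellable and Cohen-Macaulay.

For a complex $\Sigma$, let $\Sigma^{(j)}$ be the subcomplex generated by the faces with exactly $j$ elements. Let $\st_\Sigma(\sigma)$ be the subcomplex generated by the facets containing $\sigma$.

\begin{theorem}[{\cite[Theorem 3.3]{Du}}]\label{duval}
A complex $\Sigma$ is sequentially Cohen-Macaulay if and only if every $\Sigma^{(j)}$ is Cohen-Macaulay.
\end{theorem}

We also use two standard facts about Cohen-Macaulay complexes (see \cite[Chapter 5]{BH}). Their links and stars are Cohen-Macaulay, and any two facets are joined by a sequence of facets in which consecutive terms differ by exchanging one element. By Theorem~\ref{duval}, links of sequentially Cohen-Macaulay complexes are sequentially Cohen-Macaulay.

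\begin{notation}
For a monomial ideal $I$ and $b\in\mathbb{N}^n$, let $\Sigma_b(I)$ be the Stanley-Reisner complex of $\sqrt{I:x^b}$. Thus $F\in\Sigma_b(I)$ if and only if $x^bx_F^N\notin I$ for all $N$.
\end{notation}

The following criterion is known (compare \cite{JS}). We give the short deduction from Hochster's formula for depth.

\begin{proposition}\label{criterion}
A monomial ideal $I$ is sequentially Cohen-Macaulay if and only if $\Sigma_b(I)$ is sequentially Cohen-Macaulay for every $b\in\mathbb{N}^n$.
\end{proposition}

\begin{proof}
Apply the depth lemma to the sequences
\[
0\to I^{[j+1]}/I^{[j]}\to S/I^{[j]}\to S/I^{[j+1]}\to0.
\]
It shows that $I$ is sequentially Cohen-Macaulay if and only if $\depth S/I^{[j]}\ge j$ for all $j$, where the zero module has infinite depth. By \cite[Theorem 7.1]{Ho}, every monomial ideal $L$ satisfies
\[
\depth S/L=\min_{b}\ \depth S/\sqrt{L:x^b}.
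\]
Finally, $\sqrt{I^{[j]}:x^b}=\big(\sqrt{I:x^b}\big)^{[j]}$. Indeed, both sides are the intersection of the radicals of those primary components of $I$ which have dimension at least $j$ and do not contain $x^b$. Combining these three statements gives the result.
\end{proof}

A complex on $[n]$ is \emph{shifted} if replacing an element of a face by a smaller element outside that face always yields a face. The usual shelling of a shifted complex needs only part of this condition. For $F\subsetneq[n]$, let $t(F)$ be the smallest element of $[n]\smallsetminus F$.

\begin{lemma}\label{lowering}
Fix $j<n$. Suppose that $(F\smallsetminus\{v\})\cup\{t(F)\}\in\Sigma$ whenever $F\in\Sigma$ has $j$ elements, $v\in F$, and $v>t(F)$. Then $\Sigma^{(j)}$ is shellable. In particular, shifted complexes are sequentially Cohen-Macaulay.
\end{lemma}

\begin{proof}
Order the $j$-element faces by increasing sum of elements. Given such a face $F$, put $R=\{v\in F:v>t(F)\}$. A subset of $F$ that omits some $v\in R$ lies in the earlier face $(F\smallsetminus\{v\})\cup\{t(F)\}$. Since $F\smallsetminus R=\{1,\dots,t(F)-1\}$, every other $j$-element set containing $R$ has a larger sum than $F$. Hence our order is a shelling. The last assertion follows from Theorem~\ref{duval}.
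\end{proof}

\begin{lemma}\label{starlemma}
Let $\Delta$ be a complex on $[n]$ whose facets all have $d$ elements, and let $\sigma$ be a possibly empty initial segment of $[n]$. Let $\Gamma$ be a shifted complex on $[n]$ such that
\begin{enumerate}
\item[(1):] every face of $\Gamma$ has fewer than $d$ elements, and
\item[(2):] every set that contains $\sigma$ and has fewer than $d$ elements is a face of $\Gamma$.
\end{enumerate}
Then $\Sigma=\Gamma\cup\st_\Delta(\sigma)$ is sequentially Cohen-Macaulay if and only if $\st_\Delta(\sigma)$ is Cohen-Macaulay.
\end{lemma}

\begin{proof}
By (1), $\Sigma^{(d)}=\st_\Delta(\sigma)$. By Theorem~\ref{duval}, it suffices to check the hypothesis of Lemma~\ref{lowering} for each $j<d$. It holds for faces of $\Gamma$, because $\Gamma$ is shifted.

Suppose that $F\in\Sigma\smallsetminus\Gamma$ and $|F|<d$. Then $F\cup\sigma$ is a face of $\Delta$ but not of $\Gamma$, so it has $d$ elements by (2). Thus $\sigma\not\subseteq F$, and since $\sigma$ is an initial segment, $t(F)\in\sigma$. Therefore each set $(F\smallsetminus\{v\})\cup\{t(F)\}$ is contained in the face $F\cup\sigma$ of $\Sigma$.
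\end{proof}

\section{Matroidal ideals}\label{s.matroidal}

A matroidal ideal has the form $I=(x_B:B\text{ is a basis of }M)$ for a matroid $M$ on $[n]$ of some rank $d\ge1$. We refer to \cite{O} for matroid terminology.

\begin{definition}
Let $1\le i_1<\dots<i_d\le n$. The \emph{squarefree principal Borel ideal} generated by $x_{i_1}\cdots x_{i_d}$ is
\[
(x_{j_1}\cdots x_{j_d}: j_1<\dots<j_d \text{ and } j_s\le i_s\text{ for all }s).
\]
\end{definition}

Such an ideal is matroidal, since its generators correspond to the transversals of the sets $[i_1],\dots,[i_d]$. The matroids that arise are the nested, or shifted, matroids.

\begin{theorem}\label{matroidal}
Let $I$ be the matroidal ideal of $M$, and let $N$ be the dual matroid of $M$. The following are equivalent.
\begin{enumerate}
\item[(1):] $I$ is sequentially Cohen-Macaulay.
\item[(2):] The closures of the circuits of $N$ are totally ordered by inclusion.
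\item[(3):] After renumbering the variables, $I$ is a squarefree principal Borel ideal.
\end{enumerate}
\end{theorem}

The equivalence of (2) and (3) belongs to the classical theory of nested matroids (see \cite{OPR}), and the new point is that (1) implies (2). For this we extract a connectivity property from (1). In the rest of the section, dependence, circuits, closure, and rank all refer to $N$.

\begin{lemma}\label{path}
Suppose that $I$ is sequentially Cohen-Macaulay, and let $D$ and $D'$ be dependent sets of the same size. Then there are dependent subsets $D=D_0,D_1,\dots,D_m=D'$ of $D\cup D'$, each obtained from the previous one by exchanging one element.
\end{lemma}

\begin{proof}
A set is a face of the Stanley-Reisner complex of $I$ when it contains no basis of $M$, that is, when its complement is dependent in $N$. Put $W=D\cup D'$. The link of the face $[n]\smallsetminus W$ is
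\[
L=\{F\subseteq W: W\smallsetminus F\text{ is dependent}\}.
\]
Since $L$ is sequentially Cohen-Macaulay, $L^{(|W|-|D|)}$ is Cohen-Macaulay. Join its facets $W\smallsetminus D$ and $W\smallsetminus D'$ by single exchanges, and take complements in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matroidal}]
Assume (1). Call a pair of circuits \emph{bad} if their closures are incomparable, and suppose that a bad pair exists. Choose a bad pair $C_1,C_2$ with $|C_1|+|C_2|$ minimal and, subject to this, with $|C_1\cup C_2|$ minimal. We may assume that $|C_1|\le|C_2|$. Put $Z_i=\cl(C_i)$ and $W=C_1\cup C_2$.

Choose $D'$ with $C_1\subseteq D'\subseteq W$ and $|D'|=|C_2|$. Lemma~\ref{path} gives a sequence $C_2=D_0,\dots,D_m=D'$ of dependent subsets of $W$. Since $D'\not\subseteq Z_2$, there is an index $i$ such that $D_i$ is a circuit with closure $Z_2$, but $D_{i+1}$ is not. The pair $C_1,D_i$ is bad, so minimality gives $C_1\cup D_i=W$. We may therefore replace $C_2$ by $D_i$.

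Now $D_{i+1}$ is a dependent set obtained by adding one element to an independent set $C_2\cap D_{i+1}$ that spans $Z_2$. Hence $\cl(D_{i+1})=Z_2$. By the choice of $i$, the set $D_{i+1}$ is not a circuit, so it contains a circuit $C_3\subseteq W\cap Z_2$ with $|C_3|<|C_2|$. By minimality, the pair $C_1,C_3$ is not bad. Since $Z_1\not\subseteq Z_2$, it follows that $C_3\subseteq Z_1$.

We have $C_3\ne C_1$ because $C_1\not\subseteq Z_2$. So there is an element $a\in C_3\smallsetminus C_1$, and $a\in C_2$ because $C_3\subseteq W$. Choose also $c\in C_2\smallsetminus Z_1$, and note that $c\notin C_3$. Strong circuit elimination gives a circuit $C_4$ with
\[
c\in C_4\subseteq(C_2\cup C_3)\smallsetminus\{a\}.
\]
The closure of $C_4$ is contained in $Z_2$ and contains $c$, so the pair $C_1,C_4$ is bad. But $|C_4|\le\rk(Z_2)+1=|C_2|$ and $C_1\cup C_4\subseteq W\smallsetminus\{a\}$. This contradicts our choice of $C_1$ and $C_2$, and proves (2).

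Next, assume (2), and number the variables so that every closure $Z$ of a circuit is an initial segment. A set $X$ is independent if and only if $|X\cap Z|\le\rk(Z)$ for every such $Z$. Put $c_Z=|Z|-\rk(Z)$, so that $1\le c_Z\le d$. Taking complements, we find that $\{j_1<\dots<j_d\}$ is a basis of $M$ if and only if $j_{c_Z}\le|Z|$ for every $Z$. The coordinatewise maximum of two increasing sequences satisfying these inequalities is another one. Hence there is a largest such sequence $(i_1,\dots,i_d)$, and the bases are exactly the increasing sequences below it. This is (3).

Finally, assume (3). Replacing a variable of a generator by an unused variable of smaller index yields a generator. So the Stanley-Reisner complex of $I$ is shifted for the reversed order on $[n]$, and Lemma~\ref{lowering} gives (1).
\end{proof}

Shifted complexes are shellable \cite[Section 11]{BW2}, so we recover the main result of \cite{HMS}.

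\begin{corollary}[\cite{HMS}]\label{hms}
A matroidal ideal is sequentially Cohen-Macaulay if and only if its Stanley-Reisner complex is shellable.
\end{corollary}

\begin{corollary}
Let $N$ be a matroid with at least one circuit. The Stanley-Reisner ideal of its independence complex is componentwise linear if and only if the closures of its circuits form a chain.
\end{corollary}

\begin{proof}
This ideal is the Alexander dual of the matroidal ideal of the dual of $N$. By \cite{HH1}, a squarefree monomial ideal is componentwise linear if and only if its Alexander dual is sequentially Cohen-Macaulay.
\end{proof}

\section{Ideals with exponents at most two}\label{s.squares}

For the rest of the paper, $\Delta$ is a nonvoid complex on $[n]$ whose facets all have $d$ elements, where $1\le d<n$. We do not require every element of $[n]$ to be a vertex, so the condition $d<n$ is harmless.

\begin{definition}
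Let $J(\Delta)$ be the ideal generated by all monomials of degree $2d$ with exponents at most two, except for the squares $x_G^2$ of the facets $G$ of $\Delta$.
\end{definition}

Thus $J(\Delta)$ arises from the square of a squarefree Veronese ideal by deleting one generator for each facet.

\begin{theorem}\label{squares}
The ideal $J(\Delta)$ is polymatroidal. It is sequentially Cohen-Macaulay if and only if $\Delta$ is Cohen-Macaulay over $k$.
\end{theorem}

The proof rests on a description of the monomials outside $J(\Delta)$. For $b\in\mathbb{N}^n$, let $\bar b$ be the vector with entries $\min(b_i,2)$.

\begin{lemma}\label{membership}
We have $x^b\notin J(\Delta)$ if and only if either $|\bar b|<2d$, or $\bar b=2\cdot\one_G$ for a facet $G$ of $\Delta$.
\end{lemma}

\begin{proof}
A generator divides $x^b$ if and only if it divides $x^{\bar b}$. The claim is therefore clear when $|\bar b|\le2d$. Suppose that $|\bar b|>2d$, and take a divisor $x^u$ of $x^{\bar b}$ of degree $2d$. If $x^u$ is not a square, it is a generator. Otherwise, choose $i$ with $u_i=2$ and $j$ with $u_j<\bar b_j$. Then $x^ux_j/x_i$ divides $x^{\bar b}$ and is not a square, so it is a generator.
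\end{proof}

\begin{proof}[Proof of Theorem~\ref{squares}]
Write $J=J(\Delta)$. Let $x^u$ and $x^v$ be generators with $u_i>v_i$, and choose $j$ with $u_j<v_j$. The monomial $x^w=x^ux_j/x_i$ has exponents at most two. If it is not a generator, it is a square. In that case $u_i=u_j=1$, so $v_i=w_i=0$ and $v_j=w_j=2$. Since $v\ne w$ and $|v|=|w|$, there is an index $\ell\notin\{i,j\}$ with $u_\ell=w_\ell<v_\ell$. The exponent of $x_j$ in $x^ux_\ell/x_i$ is one, so this monomial is a generator. Thus $J$ is polymatroidal.

Now fix $b\in\mathbb{N}^n$. After renumbering, we may assume that $b_1\ge\dots\ge b_n$, so $\sigma=\supp b$ is an initial segment. Put
\[
\Gamma=\Big\{F\subseteq[n]: 2|F|+\sum_{i\notin F}\bar b_i<2d\Big\}.
\]
The left side of the inequality equals $|\bar b|+\sum_{i\in F}(2-\bar b_i)$, and the numbers $2-\bar b_i$ are nonnegative and weakly increasing. Hence $\Gamma$ is a shifted complex. It satisfies conditions (1) and (2) of Lemma~\ref{starlemma}.

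We claim that $\Sigma_b(J)=\Gamma\cup\st_\Delta(\sigma)$. A set $F$ lies in $\Sigma_b(J)$ if and only if $x^bx_F^2\notin J$. For this monomial, the first alternative of Lemma~\ref{membership} says that $F\in\Gamma$, and the second implies that $F\cup\sigma$ is a facet of $\Delta$. Conversely, if $F\cup\sigma$ is contained in a facet $G$, then $x^bx_F^2\in k[G]$, and $k[G]$ contains no generator of $J$. This proves the claim.

By Proposition~\ref{criterion} and Lemma~\ref{starlemma}, $J$ is sequentially Cohen-Macaulay if and only if $\st_\Delta(\sigma)$ is Cohen-Macaulay for every $\sigma\subseteq[n]$. Since $\st_\Delta(\emptyset)=\Delta$, this holds if and only if $\Delta$ is Cohen-Macaulay.
\end{proof}

\begin{example}\label{rp2}
Let $\Delta$ be the triangulation of the real projective plane with facets
\[
123,\ 124,\ 135,\ 146,\ 156,\ 236,\ 245,\ 256,\ 345,\ 346.
\]
It is Cohen-Macaulay exactly when $\operatorname{char}k\ne2$ \cite{R}. There are $141$ monomials of degree six in six variables with exponents at most two, so $J(\Delta)$ has $131$ generators. It has a linear resolution over every field, but it is sequentially Cohen-Macaulay if and only if $\operatorname{char}k\ne2$.
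\end{example}

\begin{remark}
No such example exists in fewer variables. Complexes on at most five vertices have torsion-free integral homology, so Theorem~\ref{duval}, Proposition~\ref{criterion}, and Reisner's criterion \cite{R} show that the field plays no role when $n\le5$.
\end{remark}

\begin{question}
Is the sequential Cohen-Macaulay property independent of the field for polymatroidal ideals generated in degree at most five?
\end{question}

\section{Products of monomial primes}\label{s.products}

Products of monomial primes are polymatroidal \cite[Theorem 5.3]{CH}. They are the transversal polymatroidal ideals, and one might hope that a classification survives for them. In this section we show that it does not. We use the following decomposition.

\begin{theorem}[{\cite[Theorem 3.1]{FMS}}]\label{decomposition}
Let $e_A$ be a nonnegative integer for each nonempty $A\subseteq[n]$, and put $a_A=\sum_{B\subseteq A}e_B$. Then
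\[
\prod_A\p_A^{e_A}=\bigcap_A\p_A^{a_A}.
\]
\end{theorem}

We will choose the $e_A$ so that the components of smallest height record $\Delta$, while every other exponent $a_A$ depends only on $|A|$.

\begin{definition}
Put $h=n-d$. For $|A|\le h$, set $e_A=1$ if $[n]\smallsetminus A$ is a facet of $\Delta$, and $e_A=0$ otherwise. For $j=h+1,\dots,n$ in turn, define
\[
\alpha_j=\sum_{|B|<j}e_B,\qquad\text{and}\qquad e_A=\alpha_j-\sum_{B\subsetneq A}e_B\quad\text{for }|A|=j.
\]
By induction, all $e_A$ are nonnegative and all $\alpha_j$ are positive. Let $T(\Delta)=\prod_A\p_A^{e_A}$.
\end{definition}

\begin{theorem}\label{products}
The ideal $T(\Delta)$ is sequentially Cohen-Macaulay if and only if $\Delta$ is Cohen-Macaulay over $k$.
\end{theorem}

\begin{proof}
Let $I_\Delta$ be the Stanley-Reisner ideal of $\Delta$. By Theorem~\ref{decomposition},
\[
T(\Delta)=I_\Delta\cap\bigcap_{|A|>h}\p_A^{\alpha_{|A|}}.
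\]
Fix $b\in\mathbb{N}^n$, renumber so that $b_1\ge\dots\ge b_n$, and put $\sigma=\supp b$. The radical of $\p_A^a:x^b$ is $\p_A$ if $b(A)<a$, and is $S$ otherwise. Consequently $\Sigma_b(T(\Delta))=\Gamma\cup\st_\Delta(\sigma)$, where $\Gamma$ is generated by the sets $F$ satisfying
\[
|F|<d\qquad\text{and}\qquad b([n]\smallsetminus F)<\alpha_{n-|F|}.
\]
Replacing an element of $F$ by a smaller one preserves $|F|$ and does not increase $b([n]\smallsetminus F)$, so $\Gamma$ is shifted. If $F\supseteq\sigma$ and $|F|<d$, then $b([n]\smallsetminus F)=0$, so $F\in\Gamma$. Thus Lemma~\ref{starlemma} applies. By Proposition~\ref{criterion}, $T(\Delta)$ is sequentially Cohen-Macaulay if and only if every star in $\Delta$ is Cohen-Macaulay, that is, if and only if $\Delta$ is.
\end{proof}

\begin{corollary}\label{characteristic}
Let $P$ be a finite set of prime numbers. There are a polymatroidal ideal of degree six and a product of monomial primes, each of which is sequentially Cohen-Macaulay exactly when $\operatorname{char}k\notin P$.
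\end{corollary}

\begin{proof}
Let $m$ be the product of the elements of $P$, and let $\Delta$ triangulate the space obtained by attaching a disk to a circle along an $m$-fold covering map. Then $\Delta$ is pure of dimension two and connected, its vertex links are connected, and $H_1(\Delta;k)=k/mk$. By Reisner's criterion, $\Delta$ is Cohen-Macaulay exactly when $\operatorname{char}k\notin P$. Take $J(\Delta)$ and $T(\Delta)$.
\end{proof}

\section{Pretty cleanness}\label{s.clean}

We close with the nonsquarefree counterpart of Corollary~\ref{hms}.

\begin{definition}[\cite{HP}]
A monomial ideal $I$ is \emph{pretty clean} if there is a chain $I=I_0\subset I_1\subset\dots\subset I_m=S$ with the following properties.
\begin{enumerate}
\item[(1):] For each $i\ge1$, we have $I_i=I_{i-1}+(u_i)$ for a monomial $u_i$, and $I_{i-1}:u_i=\p_{[n]\smallsetminus F_i}$ for some $F_i\subseteq[n]$.
\item[(2):] If $i<j$ and $F_i\supseteq F_j$, then $F_i=F_j$.
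\end{enumerate}
\end{definition}

Condition (1) says that the monomials in $I_i\smallsetminus I_{i-1}$ are those of $u_ik[F_i]$. Pretty clean monomial ideals are sequentially Cohen-Macaulay \cite{HP}. Let $\widehat\Delta$ be the union of $\Delta$ with all subsets of $[n]$ having fewer than $d$ elements. Taking $b=0$ in the proofs of Theorems~\ref{squares} and~\ref{products}, we see that $\widehat\Delta$ is the Stanley-Reisner complex of both $\sqrt{J(\Delta)}$ and $\sqrt{T(\Delta)}$.

\begin{theorem}\label{clean}
The ideal $J(\Delta)$ is pretty clean if and only if $\widehat\Delta$ is shellable.
\end{theorem}

One direction holds for all monomial ideals. It can be deduced from work of Dress \cite{Dr} and Soleyman Jahan \cite{SJ}, but a direct argument is short.

\begin{lemma}\label{radical}
If $I$ is pretty clean, then the Stanley-Reisner complex $\Sigma$ of $\sqrt I$ is shellable.
\end{lemma}

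\begin{proof}
Fix a chain as in the definition. For $F\in\Sigma$, let $\iota(F)$ be the least index $i$ with $I_i\cap k[F]\ne0$. If $i=\iota(F)$, then $u_i\in k[F]$ and $F\subseteq F_i$. Moreover $I_{i-1}\cap k[F_i]=0$, so $F_i\in\Sigma$ and $\iota(F_i)=i$. In particular, $G=F_{\iota(G)}$ for every facet $G$, so $\iota$ is injective on facets.

With $i=\iota(F)$ as above, let $G$ be a facet containing $F_i$. Then $\iota(G)\le i$. If $\iota(G)<i$, condition (2) gives $G=F_i$, contrary to $\iota(F_i)=i$. Hence $\iota(F)$ is the largest value of $\iota$ on the facets containing $F$.

Order the facets by decreasing $\iota$. A subset $F$ of a facet $G$ lies in no earlier facet exactly when $\iota(F)=\iota(G)$, that is, when $F$ contains the support of $u_{\iota(G)}$. So this order is a shelling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clean}]
By Lemma~\ref{radical}, we need only treat the case in which $\widehat\Delta$ is shellable. By \cite[Lemma 2.6]{BW1}, it then has a shelling in which the sizes of the facets weakly decrease.

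For $c\in\{0,1,2\}^n$, put $\tau(c)=\{i:c_i=2\}$ and $\rho(c)=\{i:c_i=1\}$. Form a list of such vectors as follows. First take the vectors $2\cdot\one_G$ for the facets $G$ of $\widehat\Delta$, in the order of the shelling. Then take all $c$ with $|c|=2d-1$, in order of decreasing $|\tau(c)|$, with ties ordered by increasing sum of the elements of $\tau(c)$. Note that $|\tau(c)|$ weakly decreases along the whole list.

By Lemma~\ref{membership}, $x^b\notin J(\Delta)$ if and only if $\bar b\le c$ for some $c$ in the list. Say that $x^b$ \emph{belongs to} the first such $c$. We claim that the monomials belonging to a given $c$, if there are any, are those of $uk[\tau(c)]$ for a monomial $u$.

The claim implies the theorem. Indeed, the monomials that belong to none of the first $s$ vectors span an ideal. As $s$ decreases to zero, these ideals increase from $J(\Delta)$ to $S$. After omitting repetitions, the claim gives condition (1). The sizes of the sets $F_i$ weakly increase, which gives (2).

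For $c=2\cdot\one_G$, the claim is the definition of a shelling. So let $|c|=2d-1$, and write $\tau=\tau(c)$ and $\rho=\rho(c)$. Then $|\rho|$ is odd, and $|\supp c|=2d-1-|\tau|\ge d$. If $\supp c$ is a facet of $\Delta$, no monomial belongs to $c$. Otherwise, let $t=\min\rho$. We show that a monomial $x^b$ with $\bar b\le c$ belongs to $c$ if and only if
\begin{equation}\label{e.belongs}
\supp b=\supp c,\qquad\text{and}\qquad \bar b_j=2\ \text{ for all }j\in\tau\text{ with }j>t.
\end{equation}
These monomials do have the required form.

Suppose first that $b_j=0$ for some $j\in\supp c$. If $|\rho|=1$, then $\supp b$ has fewer than $d$ elements, so it lies in a facet of $\widehat\Delta$. If $|\rho|\ge3$, form $c'$ from $c$ by lowering the $j$th entry to zero and raising $c_j$ of the entries indexed by $\rho\smallsetminus\{j\}$ to two. Then $|c'|=2d-1$, $\bar b\le c'$, and $|\tau(c')|=|\tau|+1$. Suppose next that $\bar b_j\le1$ for some $j\in\tau$ with $j>t$. Interchanging the entries $c_j$ and $c_t$ gives an earlier vector $c'\ge\bar b$. In each of these cases, $x^b$ does not belong to $c$.

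Conversely, suppose that \eqref{e.belongs} holds and that $\bar b\le c'$ for a vector $c'$ preceding $c$. Then $\supp c\subseteq\supp c'$. Since $\supp c\notin\widehat\Delta$, we must have $|c'|=2d-1$. Now $|\tau(c')|\ge|\tau|$ gives $|\supp c'|\le|\supp c|$. Hence the supports agree and $|\tau(c')|=|\tau|$. By \eqref{e.belongs}, $\tau(c')$ is obtained from $\tau$ by replacing some elements smaller than $t$ with elements of $\rho$. As $c'\ne c$, this strictly increases the sum of the elements, so $c'$ comes after $c$, a contradiction.
\end{proof}

\begin{corollary}
There are a polymatroidal ideal of degree six and a product of monomial primes which are sequentially Cohen-Macaulay over every field, but are not pretty clean.
\end{corollary}

\begin{proof}
Let $\Delta$ triangulate the dunce hat. It is contractible and has connected vertex links, so it is Cohen-Macaulay over every field. It is not shellable: every edge lies in at least two triangles, so the last facet of a shelling would be attached along its whole boundary and would create homology. A shelling of $\widehat\Delta$ with weakly decreasing facet sizes would begin with a shelling of $\Delta$, so $\widehat\Delta$ is not shellable either. Now apply Theorems~\ref{squares} and~\ref{products} and Lemma~\ref{radical} to $J(\Delta)$ and $T(\Delta)$.
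\end{proof}

\begin{corollary}
It is NP-hard to decide whether a polymatroidal ideal of degree six, given by its minimal generators, is pretty clean.
\end{corollary}

\begin{proof}
Let $d=3$. As in the previous proof, $\Delta$ is shellable if $\widehat\Delta$ is. Conversely, a shelling of $\Delta$ extends to $\widehat\Delta$: add the missing edges one at a time, each meeting a vertex that is already present. By Theorem~\ref{clean}, $J(\Delta)$ is therefore pretty clean if and only if $\Delta$ is shellable. The $O(n^6)$ generators of $J(\Delta)$ can be listed in polynomial time, and deciding shellability of pure two-dimensional complexes is NP-hard \cite{GPPTW}.
\end{proof}

\end{document}
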